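\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:ball}}
\newtheorem*{introC}{Theorem~\ref{thm:three}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}

\title{Free deformation retraction and spines of four-manifolds}
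\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact topological manifold of dimension at most four freely deformation retracts onto a compact subset of its interior if and only if it is a mapping cylinder neighbourhood of that subset. This topological form of the regular neighbourhood theorem is false in every higher dimension. It follows that the ball is the only freely contractible compact four-manifold, and the only one with an injective or a uniquely geodesic metric. We also prove the three-dimensional case of a conjecture of Melikhov and Zaj\k{a}c on free deformation retractions of polyhedra.
\end{abstract}

\maketitle

\section{Introduction}

A compact piecewise-linear manifold collapses to a subpolyhedron of its interior precisely when it is a regular neighbourhood of that subpolyhedron. In particular, a collapsible piecewise-linear manifold is a ball. These theorems of Whitehead (see~\cite[Chapter~3]{RS}) make collapsing a tool for recognising manifolds, but they depend on a piecewise-linear structure.

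Isbell~\cite{Is} proposed a topological substitute for collapsing. A strong deformation retraction $h_t$ is \emph{free} if $h_s\circ h_t=h_{\max(s,t)}$, so that trajectories which have met never separate. Gorelov~\cite{Go} proved that collapses of polyhedra are equivalent to \emph{piecewise-linear} free deformation retractions, and asked how far piecewise linearity can be dispensed with. Free contractibility implies collapsibility for two-dimensional polyhedra~\cite{Is} and for three-manifolds (see~\cite[\S1]{Go}), but not in high dimensions~\cite{BCC}.

Regular neighbourhoods also have a topological substitute. A compact set $Y$ in the interior of a compact manifold $M$ is a \emph{spine} of $M$ if $M$ is the mapping cylinder of a map $\partial M\to Y$. Sliding down the cylinder is a free deformation retraction of $M$ onto $Y$. The topological form of Whitehead's theorem is the converse:

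\begin{question}
If a compact manifold $M$ freely deformation retracts onto $Y\subset\Int M$, must $Y$ be a spine of $M$?
\end{question}

The answer is negative in each dimension $n\ge5$. Ancel and Guilbault~\cite{AG} showed that every compact contractible $n$-manifold has a wild arc as a spine, so it freely contracts to an interior point. This point is not a spine when the boundary is not simply connected, and such manifolds exist~\cite{Ne}. Our main result settles the remaining dimensions.

\begin{introA}
Let $M$ be a compact topological manifold of dimension at most four, and let $Y\subset\Int M$ be compact. Then $M$ freely deformation retracts onto $Y$ if and only if $Y$ is a spine of $M$.
\end{introA}

The substantial case is dimension four. The set $Y$ may be wild, the retraction is only continuous, and there is no restriction on fundamental groups. When $Y$ is a point we obtain a characterisation of the four-ball.

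\begin{introB}
For a compact topological four-manifold $M$, the following are equivalent:
\begin{enumerate}[nosep]
\item $M$ is freely contractible.
\item $M$ has a freely contractible spine.
\item $M$ admits an injective metric.
\item $M$ admits a uniquely geodesic metric.
\item $M$ is homeomorphic to a collapsible polyhedron.
\item $M$ is homeomorphic to the four-ball.
\end{enumerate}
\end{introB}

This completes the list of freely contractible compact manifolds: they are all the contractible ones, except in dimension four, where only the ball occurs. It also shows that Isbell's criterion for collapsibility holds for piecewise-linear four-manifolds if and only if the smooth four-dimensional Poincar\'e conjecture is true (Corollaries~\ref{cor:all} and~\ref{cor:pl}).

The closest earlier results are the following. Rolfsen~\cite{Ro} proved the three-dimensional analogue of (4)$\Rightarrow$(6). Arc spines of four-manifolds are discussed in~\cite[\S5]{AG}, and one-complexes with mapping cylinder neighbourhoods in $S^4$ in~\cite{BL}. For manifolds \emph{without} boundary, Lytchak, Nagano and Stadler~\cite{LNS} proved that a CAT(0) four-manifold is homeomorphic to $\R^4$, and Fujioka and Gu~\cite{FG} extended this to Busemann spaces and convex bicombings. Both papers use convexity to show that all distance spheres are manifolds, and then apply Thurston's analysis~\cite{Th} of the geodesic contraction between these spheres. Theorem~\ref{thm:ball} gives the counterpart for compact manifolds with boundary, without any convexity. Our level sets are not assumed to be manifolds, and we never study them directly. Instead we follow the trajectories back to $\partial M$, where McMillan's description~\cite{Mc} of acyclic subsets of three-manifolds is available.

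The same elementary tools give information about arbitrary three-dimensional polyhedra, the case singled out in~\cite[\S6]{Go}. They apply to the following problem.

\begin{conjecture}[Melikhov and Zaj\k{a}c~\cite{MZ}]
A compact $n$-polyhedron collapses onto an $(n-1)$-polyhedron if and only if it freely deformation retracts onto one.
\end{conjecture}

\begin{introC}
A compact three-dimensional polyhedron collapses onto a polyhedron of dimension at most two if and only if it freely deformation retracts onto a subset of dimension at most two.
\end{introC}

We do not decide whether every freely contractible three-dimensional polyhedron is collapsible; see the final section.

\subsection{Notation}

All spaces are metrizable, and $I=[0,1]$. Manifolds are topological unless stated otherwise, and $\Int M$ and $\partial M$ are the interior and boundary of $M$ as a manifold. A \emph{chart} in an $n$-manifold is an open set homeomorphic to $\R^n$.

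Homology is singular and $\check H^*$ is \v Cech cohomology, with integer coefficients by default. A compact space is \emph{acyclic} if it has the \v Cech cohomology of a point; in particular, it is nonempty and connected. We write $\rk G$ for the least number of generators of a group $G$.

\section{Preliminaries}

\subsection{Free deformation retraction}

\begin{definition}
A \emph{free deformation retraction} of $X$ onto $Y\subseteq X$ is a homotopy $h_t\colon X\to X$ such that $h_0=\id$, $h_1(X)=Y$, and $h_s\circ h_t=h_{\max(s,t)}$ for all $s,t\in I$. If $Y$ can be taken to be a point, $X$ is \emph{freely contractible}.
\end{definition}

Every $h_t$ then fixes $Y$ pointwise. Performing free deformation retractions of $X$ onto $Y$ and of $Y$ onto $Y'$ one after the other gives one of $X$ onto $Y'$~\cite[Lemma~1]{Go}.

For the rest of this subsection $X$ is compact and $h$ is fixed. The \emph{trajectory} of $x$ and the \emph{basin} of $y$ are
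\[
T(x)=\{h_t(x)\mid t\in I\},\qquad B(y)=\{x\in X\mid y\in T(x)\}.
\]
If $y=h_s(x)$, then $T(y)=\{h_t(x)\mid t\ge s\}\subseteq T(x)$. Hence, of any two points of $T(x)$, one lies on the trajectory of the other.

A \emph{height function} is a continuous map $\varphi\colon X\to I$ such that $\varphi^{-1}(0)=Y$ and $\varphi(y)<\varphi(x)$ whenever $y\in T(x)\setminus\{x\}$. Whitney's way of measuring compact sets~\cite{Wh} provides one.

\begin{lemma}\label{l:height}
There is a height function with values in $[0,\frac12]$.
\end{lemma}

\begin{proof}
Choose a dense sequence $f_1,f_2,\dots$ in the space of continuous maps $X\to I$, and put
\[
\varphi(x)=\sum_{i\ge1}2^{-i-1}\diam f_i(T(x)).
\]
This function is continuous and vanishes on $Y$. Let $y=h_s(x)\neq x$. Then $x\notin T(y)$, since $x=h_t(x)$ with $t\ge s$ would give $y=h_sh_t(x)=h_t(x)=x$. So some $f_i$ is less than $\frac13$ on $T(y)$ and greater than $\frac23$ at $x$. The $i$th term of the sum is strictly smaller at $y$ than at $x$, and no term is larger. Thus $\varphi(y)<\varphi(x)$. Taking $y=h_1(x)$ shows that $\varphi>0$ outside $Y$.
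\end{proof}

A height function maps $T(x)$ homeomorphically onto $[0,\varphi(x)]$, so each trajectory is an arc or a point. Let $\rho_t(x)$ be the point of $T(x)$ of height $\min(t,\varphi(x))$. The map $(x,t)\mapsto\rho_t(x)$ has a closed graph and is therefore continuous.

\begin{lemma}\label{l:basin}
For $y\in X\setminus Y$, the basin $B(y)$ is compact and contractible, and the inclusion $X\setminus B(y)\to X$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $r=\varphi(y)$. Then $B(y)=\rho_r^{-1}(y)$ is compact, and the maps $\rho_t$ with $r\le t\le1$ contract it in itself to $y$. If $x\notin B(y)$, then $T(x)$ misses $B(y)$. Also $Y$ misses $B(y)$. Hence $h$ restricts to a deformation retraction of $X\setminus B(y)$ onto $Y$.
\end{proof}

\subsection{Coverings}

A \emph{$G$-covering} is a principal bundle with discrete structure group $G$. It is trivial if and only if it has a section. We use the following standard fact.

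\begin{lemma}\label{l:descent}
Let $f\colon V\to V'$ be a proper surjection between manifolds, with connected point inverses.
\begin{enumerate}[nosep]
\item A $G$-covering of $V$ which is trivial over a neighbourhood of each point inverse is the pullback of a $G$-covering of $V'$.
\item A $G$-covering of $V'$ with trivial pullback is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $f$ is closed, $V'$ is covered by open sets $O$ such that the covering has a section $s_O$ over $f^{-1}(O)$. Over $f^{-1}(O\cap O')$, the sections $s_O$ and $s_{O'}$ differ by a locally constant function with values in $G$. This function is constant on point inverses, so it descends to a locally constant function on $O\cap O'$. These functions form a cocycle, which defines the required covering.

(2) A section of the pullback is a lift of $f$ to the total space. It is constant on point inverses, so it factors through the quotient map $f$.
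\end{proof}

\subsection{Cell-like maps}

A nonempty compact subset $F$ of a manifold is \emph{cell-like} if it is null-homotopic in each of its neighbourhoods. It has \emph{property $UV^1$} if each neighbourhood $U$ of $F$ contains a neighbourhood all of whose loops are null-homotopic in $U$. An acyclic compact set with property $UV^1$ is cell-like, by the Hurewicz theorem for $UV$ properties. Every acyclic compact subset of a manifold of dimension at most two is cell-like. For these facts see~\cite{La}.

\begin{theorem*}[Cell-like approximation]
Let $f\colon V\to V'$ be a proper map with cell-like point inverses between $n$-manifolds without boundary, where $n\le4$. For every continuous $\varepsilon\colon V\to(0,\infty)$ there is a homeomorphism $g\colon V\to V'$ with $d(g(v),f(v))<\varepsilon(v)$ for all $v\in V$.
\end{theorem*}

For $n=4$ this is due to Quinn~\cite[Corollary~2.6.2]{Qu}. For $n\le3$ see~\cite{Si}; the case $n=3$ uses the Poincar\'e conjecture, proved by Perelman (see~\cite{MT}).

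\section{Acyclic sets in three-manifolds}

In this section $\Sigma$ is a closed three-manifold with a fixed triangulation, and $F\subset\Sigma$ is an acyclic compact set. Compact submanifolds of $\Sigma$ are taken to be polyhedral.

\begin{lemma}\label{l:H1}
Each neighbourhood $U$ of $F$ contains a connected open neighbourhood $U'$ of $F$ such that $H_1(U')\to H_1(U)$ is zero.
\end{lemma}

\begin{proof}
Since $\check H^1(F)=\check H^2(F)=0$, there are compact polyhedral neighbourhoods $U\supseteq U_0\supseteq U_1\supseteq U_2$ of $F$ such that both inclusions $U_{i+1}\subseteq U_i$ induce zero on $H^1$ and $H^2$. By the universal coefficient theorem, each map $H_1(U_{i+1})\to H_1(U_i)$ has torsion image and vanishes on torsion. So the composite is zero. Take for $U'$ the component of the topological interior of $U_2$ that contains $F$.
\end{proof}

We need the following consequence of the Kneser--Haken finiteness theorem.

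\begin{theorem*}[McMillan~{\cite[Theorem~2]{Mc}}]
Let $F$ be a compact connected proper subset of a connected three-manifold without boundary, satisfying the conclusion of Lemma~\ref{l:H1}. Then $F$ has arbitrarily small compact connected neighbourhoods, each obtained by attaching $1$-handles to a compact three-manifold whose boundary consists of two-spheres.
\end{theorem*}

A \emph{homology ball} is a compact connected three-manifold $A$ with $\partial A=S^2$ and perfect fundamental group. If $A$ lies in the interior of a connected three-manifold $H$, then van Kampen's theorem gives
\begin{equation}\label{eq:vk}
\pi_1(H)=\pi_1(A)*\pi_1(H\setminus\Int A).
\end{equation}
In particular, $\pi_1(A)$ injects into $\pi_1(H)$.

\begin{definition}
A \emph{cored neighbourhood} of $F$ is a compact connected three-manifold $H\subset\Sigma$ with $F\subset\Int H$, together with a homology ball $A\subset\Int H$, its \emph{core}, such that $\Phi=\pi_1(H\setminus\Int A)$ is free. We write $\kappa\colon\pi_1(H)\to\Phi$ for the projection that kills $\pi_1(A)$.
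\end{definition}

The kernel of $\kappa$ is normal, so it makes sense to say that an unbased loop lies in it.

\begin{lemma}\label{l:cored}
The set $F$ has arbitrarily small cored neighbourhoods.
\end{lemma}

\begin{proof}
Let $H$ be a neighbourhood from McMillan's theorem, obtained by attaching $1$-handles to $Q$, and so small that $H_1(H)\to H_1(\Sigma)$ is zero. After absorbing some handles into $Q$, we may assume that $Q$ is connected. As $H_1(\partial Q)=0$, the Mayer--Vietoris sequence shows that $H_1(Q)$ injects into $H_1(\Sigma)$. Hence $H_1(Q)=0$.

Drill tunnels in $Q$ between distinct boundary spheres until only one remains. This does not change the fundamental group, since the meridian of each tunnel bounds a disc in the new boundary. Pushing the result into $\Int H$ gives a homology ball $A$. By~\eqref{eq:vk}, the group $\pi_1(H\setminus\Int A)$ is the quotient of $\pi_1(H)$ by the normal closure of $\pi_1(A)=\pi_1(Q)$, and this quotient is free.
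\end{proof}

\begin{lemma}\label{l:rank}
Let $H$ be a cored neighbourhood with core $A$, and let $A'\subset\Int H$ be a homology ball. Then $\rk\pi_1(A')\le\rk\pi_1(A)$. If equality holds, then every loop in $H\setminus A'$ that lies in $\ker\kappa$ is null-homotopic in $H$.
\end{lemma}

\begin{proof}
Put $\Lambda=\pi_1(H\setminus\Int A')$, so that $\pi_1(H)=\pi_1(A')*\Lambda$. A free group has no nontrivial perfect subgroup. Hence $\kappa$ kills $\pi_1(A')$ and maps $\Lambda$ onto $\Phi$, so $\rk\Lambda\ge\rk\Phi$. By Grushko's theorem,
\[
\rk\pi_1(A')+\rk\Lambda=\rk\pi_1(A)+\rk\Phi,
\]
which gives the inequality. If equality holds, then $\rk\Lambda=\rk\Phi$, so there is an epimorphism $\Phi\to\Lambda$. Its composite with $\kappa$ is an isomorphism, since finitely generated free groups are Hopfian. Therefore $\kappa$ is injective on $\Lambda$.
\end{proof}

\section{Spines and free deformation retraction}

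We first fix the meaning of a spine. The mapping cylinder of $f\colon\partial M\to Y$ is the quotient of $(\partial M\times I)\sqcup Y$ by the relations $(x,0)\sim f(x)$. We call $Y$ a \emph{spine} of $M$ if, for some $f$, there is a homeomorphism from this cylinder to $M$ that is the identity on $Y$ and sends $(x,1)$ to $x$.

\begin{theorem}\label{thm:main}
Let $M$ be a compact topological manifold of dimension at most four, and let $Y\subset\Int M$ be compact. Then $M$ freely deformation retracts onto $Y$ if and only if $Y$ is a spine of $M$.
\end{theorem}

If $Y$ is a spine, then $h_t(x,s)=(x,\min(s,1-t))$ defines a free deformation retraction onto $Y$. The converse takes several lemmas.

Let $h$ be a free deformation retraction of the $n$-manifold $M$ onto $Y$, with a height function $\varphi\le\frac12$. Attach an external collar, and put
\[
\widehat M=M\cup_{\partial M=\partial M\times\{0\}}(\partial M\times I),\qquad \Sigma=\partial\widehat M=\partial M\times\{1\}.
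\]
Sliding down the collar and then applying $h$ is a free deformation retraction of $\widehat M$ onto $Y$. From now on, trajectories and basins refer to this retraction. The formula $\varphi(x,s)=(1-s)\varphi(x)+s$ extends $\varphi$ to a height function on $\widehat M$ with $\varphi^{-1}(1)=\Sigma$.

Let $N=\Int\widehat M\setminus Y=\{0<\varphi<1\}$. For $y\in N$ define
\[
F(y)=B(y)\cap\Sigma,
\]
the set of boundary points whose trajectories pass through $y$. The next lemma holds in every dimension. It is the analogue of the acyclicity of geodesic contractions between spheres in a CAT(0) manifold (cf.~\cite{Th}).

\begin{lemma}\label{l:acyclic}
The set $F(y)$ is acyclic for every $y\in N$.
\end{lemma}

\begin{proof}
Write $B=B(y)$, and let $\mathcal O$ be the orientation system of $\widehat M$. A manifold is homotopy equivalent to its interior, so Lemma~\ref{l:basin} shows that $\Int\widehat M\setminus B\to\Int\widehat M$ is a homotopy equivalence. By Alexander duality, for every $k$,
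\[
\check H^k(B,F(y))\cong\check H^k_c(B\setminus\Sigma)\cong H_{n-k}(\Int\widehat M,\Int\widehat M\setminus B;\mathcal O)=0.
\]
Since $B$ is contractible, $F(y)$ is acyclic.
\end{proof}

Consider the map
\[
q\colon\Sigma\times(0,1)\to N,\qquad q(x,t)=\rho_t(x).
\]
We have $q^{-1}(y)=F(y)\times\{\varphi(y)\}$. Thus $q$ is a proper surjection between $n$-manifolds, with acyclic point inverses. The sets $F(y)$ have the following properties.
\begin{enumerate}[nosep,label=(F\arabic*)]
\item\label{F:usc} If $W\subseteq\Sigma$ is open, then so is $\{z\in N\mid F(z)\subseteq W\}$, because $q$ is closed.
\item\label{F:disj} If $\varphi(z)\le\varphi(y)$ and $z\notin T(y)$, then $F(z)\cap F(y)=\varnothing$. Indeed, a trajectory through $y$ continues along $T(y)$, and has only one point of height $\varphi(z)$.
\item\label{F:top} If $\varphi(y)>\frac12$, then $y\notin M$, and so $F(y)$ is a single point.
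\end{enumerate}

Our aim is to show that every $F(y)$ is cell-like. In the next two lemmas $n=4$, so $\Sigma$ is a three-manifold. The first adapts an argument used for maps between three-manifolds in~\cite{Mc,Wr}. It uses only that $N$ is locally simply connected.

\begin{lemma}\label{l:loops}
Let $y\in N$, and let $H$ be a cored neighbourhood of $F(y)$. Then $F(y)$ has an open neighbourhood $W\subseteq\Int H$ all of whose loops lie in $\ker\kappa$.
\end{lemma}

\begin{proof}
By~\ref{F:usc}, there is a chart $D\subseteq N$ around $y$ with $F(z)\subset\Int H$ for all $z\in D$. Then $V=q^{-1}(D)$ lies in $\Int H\times(0,1)$. Choose an open neighbourhood $W$ of $F(y)$ with $W\times\{\varphi(y)\}\subseteq V$.

Fix $k\ge1$, and let $\Phi^{(k)}$ be the $k$th derived subgroup of $\Phi$. Let $\cC_k$ be the covering of $H$ with monodromy $\pi_1(H)\to\Phi\to\Phi/\Phi^{(k)}$. For $z\in D$, Lemma~\ref{l:H1} gives connected open neighbourhoods
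\[
\Int H=U_0\supseteq U_1\supseteq\dots\supseteq U_k
\]
of $F(z)$ such that each inclusion is zero on $H_1$. The image of $\pi_1(U_k)$ lies in the $k$th derived subgroup of $\pi_1(H)$, so $\cC_k$ is trivial over $U_k$.

It follows that the pullback of $\cC_k$ under the projection $V\to H$ is trivial near every point inverse of $q\colon V\to D$. By Lemma~\ref{l:descent} it is pulled back from $D$, and is therefore trivial. Hence $\cC_k$ is trivial over $W$. This holds for every $k$, and $\bigcap_k\Phi^{(k)}=1$ because $\Phi$ is free.
\end{proof}

Call $y\in N$ \emph{singular} if every neighbourhood of $F(y)$ contains a homology ball that is not simply connected. If $y$ is not singular, then every small cored neighbourhood of $F(y)$ has a simply connected core, so its map $\kappa$ is injective. Lemmas~\ref{l:cored} and~\ref{l:loops} then give:
\begin{equation}\label{eq:uv}
\text{if $y$ is not singular, then $F(y)$ has property $UV^1$.}
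\end{equation}

The next lemma is the heart of the proof. We look at the first moment when a homology ball is swallowed by a single point $y$, and construct a nontrivial covering of a punctured chart around $y$.

\begin{lemma}\label{l:nosing}
There are no singular points.
\end{lemma}

\begin{proof}
The set of singular points is closed in $N$ by~\ref{F:usc}, and lies in $\{\varphi\le\frac12\}$ by~\ref{F:top}. Suppose that it is nonempty. Then it contains a point $y$ of maximal height $r$.

Among all cored neighbourhoods of $F(y)$, choose one, $H$ with core $A$, for which $\rk\pi_1(A)$ is least. Let $W$ be as in Lemma~\ref{l:loops}. By~\ref{F:usc}, there is a chart $D\subseteq N$ around $y$ with $F(z)\subset W$ for all $z\in D$. Let $\cC$ be the pullback of the universal covering of $H$ under the projection $q^{-1}(D)\to H$. The punctured chart $D\setminus\{y\}$ is the union of the two open sets
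\[
D_+=D\setminus T(y),\qquad D_-=\{z\in D\mid\varphi(z)<r\}.
\]

\begin{description}
\item[Claim 1] The universal covering of $H$ is trivial over $W\setminus F(y)$.

A loop in $W\setminus F(y)$ misses some cored neighbourhood $H'\subset\Int H$ of $F(y)$, and hence misses its core $A'$. By Lemma~\ref{l:rank} and the choice of $H$, we have $\rk\pi_1(A')=\rk\pi_1(A)$. The loop lies in $\ker\kappa$, so by Lemma~\ref{l:rank} it is null-homotopic in $H$.

\item[Claim 2] Over $q^{-1}(D_+)$, the covering $\cC$ is the pullback of a covering $\cC_+$ of $D_+$.

By Lemma~\ref{l:descent}(1), it suffices to show that for each $z\in D_+$ the universal covering of $H$ is trivial over a neighbourhood of $F(z)$. If $\varphi(z)>r$, then $z$ is not singular, and we apply~\eqref{eq:uv}. If $\varphi(z)\le r$, then $F(z)\subset W\setminus F(y)$ by~\ref{F:disj}, and we apply Claim~1.

\item[Claim 3] The covering $\cC_+$ is trivial over $D_+\cap D_-$.

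By~\ref{F:disj}, the set $q^{-1}(D_+\cap D_-)$ lies in $(W\setminus F(y))\times(0,1)$. So $\cC$ is trivial over it by Claim~1, and Lemma~\ref{l:descent}(2) applies.
\end{description}

By Claim~3, we can glue $\cC_+$ to the trivial covering of $D_-$. The result is a covering of $D\setminus\{y\}\cong S^3\times\R$, so it is trivial. Therefore $\cC_+$ is trivial, and $\cC$ is trivial over $q^{-1}(D_+)$.

The open set $q^{-1}(D)$ contains $F(y)\times\{r\}$. Hence it contains $W'\times\{r+\delta\}$ for some neighbourhood $W'$ of $F(y)$ and some $\delta>0$. All points of $T(y)$ have height at most $r$, so $W'\times\{r+\delta\}\subset q^{-1}(D_+)$. Thus the universal covering of $H$ is trivial over $W'$. But $y$ is singular, so $W'$ contains a homology ball with nontrivial fundamental group, and this group injects into $\pi_1(H)$ by~\eqref{eq:vk}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
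Every $F(y)$ is acyclic by Lemma~\ref{l:acyclic}. If $n\le3$, then $\dim\Sigma\le2$, so $F(y)$ is cell-like. If $n=4$, then $F(y)$ has property $UV^1$ by Lemma~\ref{l:nosing} and~\eqref{eq:uv}, so it is again cell-like.

The cell-like approximation theorem now gives a homeomorphism $g\colon\Sigma\times(0,1)\to N$ with
\[
d\bigl(g(x,t),\rho_t(x)\bigr)<\min(t,1-t),
\]
where $d$ is a metric on $\widehat M$. It extends continuously to $\Sigma\times I$ by $g(x,0)=\rho_0(x)$ and $g(x,1)=x$. Together with the identity of $Y$, it induces a continuous bijection from the mapping cylinder of $\rho_0\colon\Sigma\to Y$ to $\widehat M=Y\sqcup N\sqcup\Sigma$. By compactness, this bijection is a homeomorphism.

Finally, since $Y\subset\Int M$, shrinking the collar gives a homeomorphism $\widehat M\to M$ that fixes $Y$ and identifies $\Sigma$ with $\partial M$. So $Y$ is a spine of $M$. The map of the cylinder is $h_1|_{\partial M}$.
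\end{proof}

\section{Metrics and free contractibility}

A metric space $X$ is \emph{injective} if every $1$-Lipschitz map to $X$ from a subset of a metric space has a $1$-Lipschitz extension to the whole space. It is \emph{uniquely geodesic} if any two points $x,y$ are joined by exactly one path of length $d(x,y)$, up to reparametrisation. All CAT(0) spaces and Busemann spaces are uniquely geodesic. Metrics on a manifold are required to induce its topology.

\begin{theorem}\label{thm:ball}
For a compact topological four-manifold $M$, the following are equivalent:
\begin{enumerate}[nosep]
\item $M$ is freely contractible.
\item $M$ has a freely contractible spine.
\item $M$ admits an injective metric.
\item $M$ admits a uniquely geodesic metric.
\item $M$ is homeomorphic to a collapsible polyhedron.
\item $M$ is homeomorphic to the four-ball.
\end{enumerate}
\end{theorem}

\begin{proof}
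The cube, with the $\ell_\infty$ metric for (3) and the Euclidean metric for (4), shows that (6) implies the other conditions.

Each of (2)--(5) implies (1). For (2), compose the two retractions. For (3) and (5), use~\cite[Theorems~2 and~1]{Go} respectively. For (4), fix $p\in M$, and let $h_t(x)$ be the point of the geodesic from $p$ to $x$ at distance
\[
s=\min\bigl(d(p,x),(1-t)\diam M\bigr)
\]
from $p$. It is the only point $z$ with $d(p,z)=s$ and $d(z,x)=d(p,x)-s$. So $h$ has a closed graph and is continuous. It is free because an initial segment of a geodesic is a geodesic.

It remains to show that (1) implies (6). Suppose that $M$ freely contracts to $p$. After adding an external collar, which does not change the homeomorphism type, we may assume that $p\in\Int M$. By Theorem~\ref{thm:main}, $M$ is the cone over $\partial M$ with apex $p$. Hence $\partial M$ is homotopy equivalent to $M\setminus\{p\}$, which is simply connected. By the Poincar\'e conjecture $\partial M\cong S^3$, so $M$ is a ball.
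\end{proof}

For example, a contractible four-manifold whose boundary is not simply connected, such as Mazur's~\cite{Ma}, carries no CAT(0) metric and no injective metric. None of its spines, however wild, is homeomorphic to a disc or to any other collapsible polyhedron.

\begin{corollary}\label{cor:all}
A compact topological manifold of dimension $n\neq4$ is freely contractible if and only if it is contractible. For $n=4$, it is freely contractible if and only if it is a ball.
\end{corollary}

\begin{proof}
For $n\le3$, a compact contractible manifold is a ball. For $n\ge5$, it has an arc as a spine~\cite[Theorem~2]{AG}, and an arc is freely contractible. The case $n=4$ is Theorem~\ref{thm:ball}.
\end{proof}

\begin{corollary}\label{cor:pl}
The following statements are equivalent:
\begin{enumerate}[nosep]
\item Every freely contractible compact piecewise-linear four-manifold is collapsible.
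\item Every compact piecewise-linear four-manifold that admits an injective metric is collapsible.
\item Every piecewise-linear manifold homeomorphic to $S^4$ is a piecewise-linear sphere.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ball} and Whitehead's theorem, each of (1) and (2) says that a piecewise-linear manifold homeomorphic to the four-ball is a piecewise-linear ball. Such manifolds correspond to piecewise-linear manifolds homeomorphic to $S^4$: one cones off the boundary, or conversely removes a small open simplex and applies the topological Schoenflies theorem. Under this correspondence, piecewise-linear balls correspond to piecewise-linear spheres~\cite[Chapter~3]{RS}.
\end{proof}

Statement (3) is the smooth four-dimensional Poincar\'e conjecture, since the smooth and piecewise-linear classifications agree in dimension four.

\section{Three-dimensional polyhedra}

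Basins can also be used in the absence of a manifold structure. Here we use them to locate free faces.

\begin{theorem}\label{thm:three}
A compact three-dimensional polyhedron collapses onto a polyhedron of dimension at most two if and only if it freely deformation retracts onto a subset of dimension at most two.
\end{theorem}

\begin{proof}
A collapse gives a free deformation retraction~\cite[Theorem~1]{Go}. Conversely, suppose that $P$ freely deformation retracts onto $Y$, where $\dim Y\le2$, and fix a height function $\varphi$. Triangulate $P$, and collapse tetrahedra from free triangles for as long as possible. We show that the union $R$ of the remaining tetrahedra is empty. Homology is taken with $\Z/2$ coefficients.

Every triangle of $R$ lies in at least two tetrahedra of $R$. So the link of each triangle in $R$ has at least two points, and the link of each edge is a graph with minimum degree at least two, which contains a cycle. Therefore
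\begin{equation}\label{eq:local}
H_3(R,R\setminus\{y\})\neq0\quad\text{for every $y\in R$ that is not a vertex.}
\end{equation}

Let $x\in R\setminus Y$, and let $y$ be a point of maximal height in the compact set $B(x)\cap R$. Then $y\notin Y$ and $B(y)\cap R=\{y\}$. We claim that the map
\[
H_3(R,R\setminus\{y\})=H_3(R,R\setminus B(y))\longrightarrow H_3(P,P\setminus B(y))
\]
is injective. It is the direct limit of the maps $H_3(R,R\cap L)\to H_3(P,L)$, where $L$ runs over the compact subpolyhedra of $P\setminus B(y)$. Each of these is injective, since both groups consist of relative simplicial $3$-cycles and there are no $4$-simplices.

By Lemma~\ref{l:basin}, $H_3(P,P\setminus B(y))=0$. So $y$ is a vertex, by~\eqref{eq:local}. As $x\in T(y)$, we conclude that $R$ is covered by the compact set $Y$ and the trajectories of finitely many vertices. These trajectories are arcs or points. Hence $\dim R\le2$, and $R$ is empty.
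\end{proof}

In particular, every freely contractible three-dimensional polyhedron collapses onto a contractible polyhedron of dimension at most two. By~\cite{MZ}, it embeds piecewise linearly in a product of three trees.

\section{Discussion}

Theorem~\ref{thm:three} does not control which two-dimensional polyhedron is left after the collapse, and so it does not show that a freely contractible three-dimensional polyhedron is collapsible. That question remains open. For products $K\times I$ it bears on Zeeman's conjecture, which is now known to be equivalent to the stable Andrews--Curtis conjecture~\cite{Dy}. Theorem~\ref{thm:ball} gives one further necessary condition: if a polyhedron in the interior of a piecewise-linear four-manifold is freely contractible, then its regular neighbourhood is homeomorphic to the ball.

In dimension $n\ge4$, the proof of Theorem~\ref{thm:three} shows that $R\setminus Y$ is covered by the trajectories that start in the $(n-3)$-skeleton. This proves the conjecture of Melikhov and Zaj\k{a}c for Lipschitz retractions, since those trajectories then form a set of dimension at most $n-2$. The argument does not exclude a continuous retraction under which they fill an open set.

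Freeness cannot be weakened to \emph{semi-freeness}, the condition that $h_s\circ h_t=h_t$ for $s\le t$ only. This answers a question of Melikhov recorded in~\cite[\S6]{Go}. Let $K$ be the dunce hat, let $CK$ be a linear cone over $K$ with apex at the origin, and let $r\colon CK\to K$ be a piecewise-linear retraction. Put $h_t(tx)=t\,r(x)$ for $x\in CK$, and let $h_t$ be the identity outside $t\cdot CK$. Where it is not the identity, $h$ is the cone on the map $r$, so it is piecewise linear. The maps $h_t$ are retractions with decreasing images, so $h$ is semi-free. Applying $h$ to one cone of the suspension of $K$, and then collapsing the other cone, gives a piecewise-linear semi-free contraction of the suspension. This polyhedron has no free faces. Hence it is not collapsible and, by Theorem~\ref{thm:three}, not freely contractible.

Finally, one may ask for a non-compact form of Theorem~\ref{thm:ball}. Suppose that a four-manifold without boundary has a proper height function and a free contraction along which this function strictly decreases. Must it be homeomorphic to $\R^4$? A positive answer would remove all convexity from the four-dimensional theorems of~\cite{LNS,FG}. Our proof needs one level set that is a three-manifold, and in the compact case the boundary supplies it.

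\end{document}
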